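\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\cp}[2]{\langle #1,#2\rangle}

\title{A gap theorem for testing subgraph-freeness\\ in bounded degeneracy graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing $\calF$-freeness of $p$-degenerate $n$-vertex graphs, for a finite family $\calF$ of forbidden subgraphs. Lachish, Levi, Newman and Reidl characterized when this takes a constant number of queries, for one-sided error testers with a random neighbor oracle, connected forbidden graphs and sufficiently large $p$.

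We prove a dichotomy for every finite $\calF$ and every $p$. Either there is a one-sided error tester that makes $\mathrm{poly}(p/\eps)$ random neighbor queries, or every tester makes $\Omega(n^{1/4})$ queries, even with two-sided error and with degree, neighbor and pair queries. The exponent $1/4$ is optimal. The criterion that separates the two cases is also simpler than the earlier one: arbitrary patterns of dependencies between high-degree vertices can be replaced by two independent classes of such vertices, together with a set shared by all copies.
\end{abstract}

\section{Introduction}

A tester for a graph property inspects a few places in a large graph and decides whether the graph has the property or is far from having it. Since the work of Goldreich, Goldwasser and Ron~\cite{GGR98}, a central aim has been to classify the properties for which the number of queries need not grow with the graph.

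For sparse graphs the answer depends on the allowed inputs. If all degrees are bounded, freeness from any finite family of subgraphs is testable~\cite{GR02}. In the \emph{general graph model}~\cite{PR02,KKR04}, which has degree, neighbor and pair queries and no degree bound, even triangle-freeness requires polynomially many queries~\cite{AKKR08}. Graphs of bounded degeneracy, or equivalently of bounded arboricity, lie between these extremes. On them triangle-freeness is testable~\cite{Lev21}, while Eden, Levi and Ron~\cite{ELR24} showed that $C_4$-freeness requires $\Omega(n^{1/4})$ queries.

Lachish, Levi, Newman and Reidl~\cite{LLNR26} located the boundary for one-sided error testers in the weaker \emph{random neighbor model}. Let $\calF$ be a finite family of connected graphs on at most $k$ vertices, and let $p\ge k-1$. They proved that $\calF$-freeness is testable on $p$-degenerate graphs if and only if, for every $H\in\calF$, every independent set $I$ of $H$ and every transitive digraph $D$ on $I$, some member of $\calF$ lies in an ``$(H,I,D)$-generalized cactus''. When the condition fails, their lower bound is $\Omega(n^{1/(2|I|+2)})$.

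This leaves two questions. Can a tester do more if it may err on both sides, or if it sees degrees? And how slowly can the query complexity of a non-testable family grow? We answer both.

\subsection{Our results}

Throughout, $p\ge1$, and $\calF$ is a finite family of graphs, each with at least one edge, at most $k$ vertices and no isolated vertices.\footnote{Deleting the isolated vertices of a forbidden graph does not change the property on inputs with at least $k$ vertices.} A graph \emph{contains a member} if it has a subgraph isomorphic to a graph in $\calF$.

\begin{definition}[split]\label{def:split}
A set $I\subseteq V(H)$ is \emph{$p$-feasible} if $V(H)$ can be ordered so that every vertex has at most $p$ earlier neighbors and the vertices of $I$ have none. A \emph{split} is a tuple $\sigma=(H,A,B,Z)$, where $H\in\calF$ and $A,B,Z\subseteq V(H)$ are disjoint, possibly empty sets whose union $I$ is $p$-feasible.
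\end{definition}

Feasible sets are independent, and for $p\ge k-1$ every independent set is feasible.

\begin{definition}[frame]\label{def:frame}
A \emph{frame} for $\sigma$ is a finite bipartite multigraph $\Lambda$, with left and right nodes, in which every edge $f$ has a \emph{type} $C_f$ that is a component of $H-I$. The graph $\sigma(\Lambda)$ has one copy of $Z$, a copy $A^\alpha$ of $A$ for every left node $\alpha$, and a copy $B^\beta$ of $B$ for every right node $\beta$. For every edge $f=\alpha\beta$ it has a new copy of $C_f$, joined to $A^\alpha\cup B^\beta\cup Z$ as in $H$. We write $v^\alpha$, $v^\beta$, $v^f$ for the respective copies of a vertex $v$.

The split is \emph{exposed} if $\sigma(\Lambda)$ contains a member for some forest $\Lambda$, and \emph{hidden} otherwise.
\end{definition}

For example, let $H=C_4$, let $A$ and $B$ be two opposite vertices, and let $Z=\emptyset$. Then $\sigma(\Lambda)$ is the subdivision of $\Lambda$. This split is hidden for $\calF=\{C_4\}$, and it becomes exposed when a star is added to $\calF$.

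\begin{theorem}[main theorem]\label{thm:main}
There are constants $c,\eps_0>0$, depending only on $k$, such that the following hold for testing $\calF$-freeness of $p$-degenerate $n$-vertex graphs.
\begin{enumerate}
\item[(a)] If every split is exposed, then for every $\eps\in(0,1]$ there is a one-sided error $\eps$-tester in the random neighbor model that makes at most $(2p/\eps)^{c}$ queries.
\item[(b)] If some split is hidden, then every $\eps_0$-tester in the general graph model, even with two-sided error, makes $\Omega_k(n^{1/4})$ queries.
\end{enumerate}
\end{theorem}

This improves the main theorem of~\cite{LLNR26} in four ways.
\begin{itemize}
\item \textbf{Error and oracle.} One-sided and two-sided testability coincide, and the random neighbor model and the general graph model have the same testable finite families.
\item \textbf{An optimal gap.} The exponent of the lower bound no longer depends on $\calF$. It cannot be raised, because $C_4$-freeness has an $\widetilde O(n^{1/4})$-query tester in the general graph model for constant $p$ and $\eps$~\cite{ELR24}.
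\item \textbf{The whole range.} The theorem covers every $p$ and allows disconnected forbidden graphs. Both affect the answer (Section~\ref{sec:further}).
\item \textbf{A simpler criterion.} No dependency digraph appears, and only forests with at most $k$ edges have to be examined.
\end{itemize}

\subsection{Technical Overview}

\paragraph{The lower bound.} To fool a two-sided tester we need an $\calF$-free graph that resembles a graph far from $\calF$-freeness. For $C_4$, one compares a subdivided simple graph with a subdivided graph whose edges are doubled~\cite{ELR24}. For a general family, the cycles of the simple graph may create other members. Removing short cycles forces the degrees down, and then doubled edges are easy to find.

We therefore plant something else. Among all frames that produce a member, we take one whose girth $g$ is largest. Frames of girth more than $g$ give $\calF$-free graphs, and they exist with degree $m=\Theta(n^{1/g})$. We compare such a frame with a random union of copies of the chosen one. In both, seeing a cycle takes $\Omega(m^{g/4})=\Omega(n^{1/4})$ queries, whatever $g$ is.

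\paragraph{Two classes suffice.} This construction needs a split. The analysis of a tester, however, leads to arbitrary dependency patterns. Our main step shows that if all splits are exposed, then so are all patterns. We start from a member that lies in a cactus with some illegal identifications of vertices. One split removes some of them and yields a new member, in which the remaining ones may have been multiplied. Thus their number need not decrease. We show that the process nevertheless stops, using that all members have at most $k$ vertices.

\paragraph{The upper bound.} Here we follow~\cite{LLNR26}. Generalized cacti, the pruning of a collection of copies until each pair of roles is locked or spread, and the ideal random process are all theirs. In the range they treat, polynomial dependence on $p/\eps$ can also be read off their parameters. We give a short complete proof that covers every $p$ and disconnected graphs.

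\subsection{Related work}

Czumaj and Sohler~\cite{CS19} showed that $H$-freeness is testable in the random neighbor model on minor-free graphs, for every $H$. This was extended to all monotone properties of such graphs~\cite{EN22}, and to $H$-freeness on classes of bounded expansion~\cite{AGLLR25,HKMPV25}. Peng and Yu~\cite{PY26} treat induced subgraphs of outerplanar graphs, where one-sided and two-sided error differ in this model.

In the general graph model with bounded arboricity, Eden, Levi and Ron~\cite{ELR24} proved a two-sided $\Omega(n^{1/4})$ bound for $C_4$, the same bound for $C_5$, and a one-sided $\Omega(n^{1/3})$ bound for longer cycles. Levi and Meiri~\cite{LM26} gave tolerant testers for cliques and for $2$-connected graphs of radius one. We know of no earlier classification of finite families in this model or for two-sided error.

\section{Preliminaries and Notations}

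Graphs are finite and simple, except for frames, where two parallel edges form a cycle of length two. For a vertex set $Q$, we write $N(Q)$ for the set of vertices outside $Q$ with a neighbor in $Q$. A graph is \emph{$p$-degenerate} if it has an ordering in which every vertex has at most $p$ earlier neighbors. An $n$-vertex graph is \emph{$\eps$-far} from $\calF$-freeness if more than $\eps n$ edges must be deleted to make it $\calF$-free.

An \emph{$\eps$-tester} knows $n$ and $p$. It accepts $\calF$-free inputs and rejects $\eps$-far inputs, each with probability at least $2/3$. It has \emph{one-sided error} if it always accepts $\calF$-free inputs. In the random neighbor model, a query returns a uniform vertex or a uniform neighbor of a given vertex. In the general graph model, a query asks for the degree of a vertex, for its $i$-th neighbor, or whether two vertices are adjacent. The second model simulates the first.

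\begin{observation}\label{obs:frame}
Every graph $\sigma(\Lambda)$ is $p$-degenerate. If it contains a member, then so does $\sigma(\Lambda')$ for a subframe $\Lambda'$ with at most $k$ edges.
\end{observation}
\begin{proof}
List all copies of vertices of $I$ first, and then each copy of a type in the order of Definition~\ref{def:split}. For the second claim, keep the edges $f$ for which the member uses a vertex $v^f$. Every edge of the member has such an endpoint, and the member has no isolated vertices.
\end{proof}

We use two published results.

\begin{fact}[Lazebnik and Ustimenko~\cite{LU95}]\label{fact:girth}
For every prime power $q$ and every odd $d\ge3$, there is a $q$-regular bipartite graph with $q^d$ vertices on each side and girth at least $d+5$.
\end{fact}

\begin{fact}[see Gavril~\cite{Gav74}]\label{fact:chordal}
The intersection graph of a family of subtrees of a tree is chordal, that is, it has no induced cycle of length at least four.
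\end{fact}

In a chordal graph, a vertex outside an induced path that is adjacent to both ends is adjacent to the whole path. Otherwise it would close an induced cycle of length at least four with a subpath.

\section{Generalized cacti}\label{sec:cacti}

\subsection{Patterns and skeletons}

We restate the generalized cacti of~\cite{LLNR26} in terms of trees. We add a symbol $*$, which stands for sampling a new vertex.

\begin{definition}[pattern]
A \emph{pattern} consists of a graph $H\in\calF$, a $p$-feasible set $I\subseteq V(H)$, and sets $U_i\subseteq I$ for $i\in I\cup\{*\}$, such that $i\in U_i$ and $U_*\subseteq U_i$ for all $i\in I$, and $j\in U_i$ implies $U_j\subseteq U_i$.
\end{definition}

One should read $j\in U_i$ as ``the vertex that plays $i$ determines the vertex that plays $j$''. The vertices that play the roles in $U_*$ are the same in all copies of $H$.

\begin{definition}[skeleton and cactus]
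A \emph{skeleton} for a pattern is a finite tree $S$ in which every node $x$ carries a component $C_x$ of $H-I$, and every edge $xy$ carries a \emph{label} from $\{*\}\cup(N(C_x)\cap N(C_y))$. Its \emph{cactus} is obtained as follows. For every node $x$ take a copy of $H[C_x\cup I]$, the \emph{bag} of $x$. For every edge $xy$ with label $i$ and every $j\in U_i$, identify the copies of $j$ in the bags of $x$ and $y$.

The pattern is \emph{exposed} if one of its cacti contains a member.
\end{definition}

Each vertex of a cactus is a copy of a vertex of $H$, its \emph{role}. It is a \emph{hub} if its role lies in $I$, and a \emph{global} hub if its role lies in $U_*$. The nodes whose bags contain a vertex $v$ form a subtree $S_v$. Global hubs lie in all bags, and vertices that are not hubs lie in one bag. Listing the hubs first shows that any set of hubs of a subgraph of a cactus is $p$-feasible in that subgraph.

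The goal of this section is the following.

\begin{proposition}[two classes suffice]\label{prop:two}
If every split is exposed, then every pattern is exposed.
\end{proposition}

Assume for the rest of the section that every split is exposed. We use induction on $|I\setminus U_*|$. If $I=U_*$, take one node for each component of $H-I$ and label all edges by $*$. The cactus is $H$.

Otherwise choose $z\in I\setminus U_*$ with $|U_z|$ minimum, and let $R=U_z\setminus U_*$. By minimality, $U_j=U_*\cup R$ for all $j\in R$. Hence every $U_i$ contains $R$ or is disjoint from it. The sets $U_i\cup R$, for $i\in I\cup\{*\}$, form a pattern, and it is exposed by induction. It remains to undo the extra identifications of the roles in $R$.

\paragraph{States.} A \emph{pinched skeleton} is a skeleton for the original pattern in which some edges, whose labels $i$ satisfy $U_i\cap R=\emptyset$, are declared \emph{pinched}. In its cactus, a pinched edge identifies the roles in $U_i\cup R$. The remarks above on cacti still apply. A \emph{state} is a pair $(S,K)$, where $S$ is a pinched skeleton and $K$ is a copy of a member in its cactus. By the induction hypothesis a state exists. We need one without pinched edges.

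The \emph{bag graph} $M$ of a state has as vertices all vertices of $K$ except the global hubs. Two of them are adjacent if they lie in a common bag. Thus $M$ has at most $k$ vertices, it contains every edge of $K$ between its vertices, and it is chordal by Fact~\ref{fact:chordal}. The \emph{mark} of a pinched edge $xy$ is the set of vertices of $M$ that lie in the bags of both $x$ and $y$. It is a possibly empty clique of $M$ that consists of hubs.

\subsection{Applying one split}

In the next lemma and its proof, $N(Q)$ refers to the graph $M$.

\begin{lemma}\label{lem:round}
For every state $(S,K)$ with bag graph $M$, there are a set $X\subseteq V(M)$, a state $(S',K')$ with bag graph $M'$, and a homomorphism $\phi:M'\to M$ with the following properties.
\begin{enumerate}
\item[(i)] If a mark $W$ of $M$ meets a component $Q$ of $M-X$, then $N(Q)\not\subseteq W$, and $N(Q)$ lies in a mark that is contained in $X$.
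\item[(ii)] For every mark $W'$ of $M'$ there are a mark $W\supseteq\phi(W')$ of $M$, called its \emph{parent}, a component $Q$ of $M-X$ that meets $W$, and a set $\Omega$ with $W'\subseteq\Omega\subseteq V(M')$ such that:
\begin{itemize}
\item $\phi$ maps $\Omega$ injectively into $Q\cup N(Q)$;
\item every $u\in\Omega$ with $\phi(u)\in Q$ has all its $M'$-neighbors in $\Omega$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the split.} Consider the unions of marks $X$ such that, for every component $Q$ of $M-X$ with $N(Q)\ne\emptyset$, some mark $W$ satisfies $N(Q)\subseteq W\subseteq X$. The empty set is one of them. Let $X$ be a maximal one. For every such $Q$, fix a pinched edge $e(Q)$ whose mark has this property.

Suppose that a mark $W$ meets a component $Q$ and that $N(Q)\subseteq W$. Since $W$ is a clique, it meets no other component of $M-X$. Each component of $Q-W$ has all its neighbors in $W$. So $X\cup W$ contradicts the maximality of $X$. This proves~(i).

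Let $B$ be the set of vertices of $X$ with roles in $R$, let $A=X\setminus B$, and let $Z$ be the set of global hubs in $K$. These sets consist of hubs, so $\sigma=(K,A,B,Z)$ is a split. It is exposed, so $\sigma(\Lambda)$ contains a member $K'$ for some forest $\Lambda$. For an edge $f$ of $\Lambda$, let $Q_f$ be the component of $M-X$ that contains the type $C_f$.

\medskip\noindent\emph{Step 2: the new skeleton.} For a component $Q$ of $M-X$, let $S_Q$ be the union of the subtrees $S_v$ with $v\in Q$. As $Q$ is connected, $S_Q$ is a subtree. A pinched edge belongs to $S_Q$ exactly when its mark meets $Q$.

For every left node $\alpha$ of $\Lambda$, take a copy $S^\alpha$ of $S$ in which no edge is pinched. For every edge $f$ of $\Lambda$, take a copy $S^f$ of $S$ in which only the pinched edges of $S_{Q_f}$ remain pinched. Pinching affects only the roles in $R$, so the copies of a vertex $a\in A$ in any one of these trees still form a single vertex. In $S^\alpha$ we call it $\cp a\alpha$. For $v\in Q_f\cup N(Q_f)$, the subtree $S_v\cap S_{Q_f}$ is nonempty and is unchanged in $S^f$. So the copies of $v$ in its bags form a single vertex, which we call $\cp vf$.

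We connect these trees by three kinds of edges, none of them pinched.
\begin{itemize}
\item \emph{Left links.} Let $f=\alpha\beta$ with $N(Q_f)\neq\emptyset$, and write $e(Q_f)=xy$. Join the copy of $x$ in $S^f$ to the copy of $y$ in $S^\alpha$, using the label of $xy$. This identifies $\cp af$ with $\cp a\alpha$ for all $a\in A\cap N(Q_f)$.
\item \emph{Right links.} Fix a right node $\beta$. Call two edges $f,f'$ at $\beta$ \emph{related} if some $b\in B$ has $K$-neighbors in both $C_f$ and $C_{f'}$. Take a maximal forest in the graph of this relation. For each pair $f,f'$ of the forest, choose such a vertex $b$, a node $x$ of $S$ whose bag contains an edge of $K$ from $b$ to $C_f$, and a node $x'$ whose bag contains one from $b$ to $C_{f'}$. Join the copy of $x$ in $S^f$ to the copy of $x'$ in $S^{f'}$. The label is the role of $b$, which is allowed by the choice of $x$ and $x'$.
\item \emph{Remaining links.} Since $\Lambda$ is a forest, the links so far create no cycle. Add edges with label $*$ to obtain a tree $S'$.
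\end{itemize}

We describe the effect of the right links. Call the $|R|$ hubs of a bag with roles in $R$ a \emph{block}. Every edge identifies all roles of $R$ or none, so all hubs of a block have the same subtree, and distinct blocks are disjoint. If $B\cap N(Q_f)$ is nonempty, it lies in the mark of $e(Q_f)$, and hence in one block $T_f$. All vertices of $M$ in $T_f$ belong to that mark. As for a single vertex, the bags of $S_{Q_f}$ that contain $T_f$ give one copy of $T_f$ in $S^f$. A right link between $f$ and $f'$ has $T_f=T_{f'}$, and it identifies the two copies of this block, the global hubs, and nothing else. Therefore, for every $b\in B$ and every right node $\beta$, the vertices $\cp bf$ coincide for all edges $f$ at $\beta$ such that $C_f$ has a $K$-neighbor of $b$. We call this vertex $\cp b\beta$.

\medskip\noindent\emph{Step 3: the embedding.} Map each bag of $S'$ onto the bag of $S$ from which it was copied, preserving roles. Every copied edge and every link identifies only vertices with the same image. So this defines a map $\phi$ from the cactus of $S'$ to the cactus of $S$ that is injective on each bag.

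Now map the non-isolated vertices of $\sigma(\Lambda)$ into the cactus of $S'$ by
\[
v^f\mapsto\cp vf,\qquad a^\alpha\mapsto\cp a\alpha,\qquad b^\beta\mapsto\cp b\beta,
\]
and map $Z$ to the corresponding global hubs. An edge of $K$ with an endpoint in $C_f$ lies in a bag of $S_{Q_f}$. The copy of that bag in $S^f$ contains the images of both endpoints, so edges are preserved.

The map is also injective. Copies of different vertices of $K$ have different images under $\phi$. Different copies of the same vertex stay different, for the following reasons.
\begin{itemize}
\item No link identifies copies of a vertex of $V(M)\setminus X$. Indeed, the vertices of $M$ carried by a left or right link at $S^f$ lie in the mark of $e(Q_f)$, which is contained in $X$.
\item Among the links, only left links identify copies of a vertex of $A$, and they never connect trees that belong to different left nodes.
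\item Among the links, only right links identify copies of a vertex of $B$, and they never connect trees that belong to different right nodes.
\end{itemize}
So we may regard $K'$ as a subgraph of the cactus of $S'$, and $(S',K')$ is a state. The map $\phi$ sends $V(M')$ into $V(M)$ and is injective on bags. Hence it is a homomorphism from $M'$ to $M$.

\medskip\noindent\emph{Step 4: the marks.} A mark $W'$ of $M'$ belongs to the copy, in some $S^f$, of a pinched edge of $S_{Q_f}$. Let $W$ be the mark of that edge of $S$, let $Q=Q_f$, and put
\[
\Omega=V(M')\cap\{\cp vf:\ v\in Q\cup N(Q)\}.
\]
Then $W$ meets $Q$, and $\phi$ maps $\Omega$ injectively into $Q\cup N(Q)$. Every bag of $S_Q$ contains a vertex of $Q$, so all its vertices in $M$ lie in $Q\cup N(Q)$. Consequently, every vertex of $M'$ in the copy of such a bag in $S^f$ lies in $\Omega$. This gives $W'\subseteq\Omega$, and clearly $\phi(W')\subseteq W$. Finally, let $v\in Q$. No link carries $\cp vf$, so it occurs only in bags of the copy of $S_Q$ in $S^f$. Its neighbors in $M'$ therefore lie in $\Omega$. This proves~(ii).
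\end{proof}

\subsection{Termination}

\begin{lemma}\label{lem:termination}
Starting from any state, repeated application of Lemma~\ref{lem:round} reaches a state without pinched edges.
\end{lemma}

\begin{proof}
Suppose not. We obtain bag graphs $M_t$, each with at least one mark, sets $X_t\subseteq V(M_t)$, and homomorphisms $\phi_t:M_{t+1}\to M_t$, for all $t\ge0$.

A \emph{thread} is a sequence of sets $P_t\subseteq V(M_t)$, defined for all large $t$, such that $\phi_t$ maps $P_{t+1}$ bijectively onto $P_t$. It is \emph{recurrent} if, for infinitely many $t$, some mark $W$ of $M_t$ satisfies $P_t\subseteq W\subseteq X_t$. By~(i), every $X_t$ contains a mark, so the thread of empty sets is recurrent. Choose a recurrent thread $(P_t)$ whose sets are as large as possible. We will add a vertex to it. In what follows we discard finitely many values of $t$ when needed.

\medskip\noindent\emph{A surviving mark.} Infinitely many $P_t$ lie in a mark, and the parent of a mark containing $P_{t+1}$ contains $P_t$. By K\H{o}nig's lemma there are marks $V_t\supseteq P_t$ such that $V_t$ is the parent of $V_{t+1}$ for all $t$. Let $Q_t$ and $\Omega_t\supseteq V_{t+1}$ be given by~(ii). Then $\phi_t$ maps $V_{t+1}$ injectively into $V_t$.

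Let $L_t$ be the subgraph of $M_t$ induced by the vertices outside $P_t$ that are adjacent to all of $P_t$. The map $\phi_t$ is a homomorphism from $L_{t+1}$ to $L_t$, and it sends $V_{t+1}\setminus P_{t+1}$ into $V_t\setminus P_t$.

Call $t$ \emph{critical} if $P_t\subseteq X_t$. There are infinitely many critical $t$. Fix one. Since $V_t$ is a clique that meets $Q_t$, we have $P_t\subseteq N(Q_t)$. By~(i), the set $N(Q_t)$ is not contained in $V_t$, and it lies in a mark contained in $X_t$. So $\partial_t:=N(Q_t)\setminus P_t$ is a nonempty subset of $V(L_t)$, and
\begin{equation}\label{eq:extend}
\text{for every $b\in\partial_t$, some mark $W$ satisfies $P_t\cup\{b\}\subseteq W\subseteq X_t$.}
\end{equation}
Take $v\in V_t\cap Q_t$, $b\in\partial_t$, and a shortest path from $v$ to $b$ inside $Q_t\cup\{b\}$. This path is induced, it avoids $P_t$, and its ends are adjacent to all of $P_t$. By chordality it lies in $L_t$. Hence the distance $d_t$ in $L_t$ from $V_t\setminus P_t$ to $\partial_t$ is less than $k$.

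Let $d$ be the smallest value that $d_t$ takes at infinitely many critical $t$. We may assume that $d_t\ge d$ at every critical $t$.

\medskip\noindent\emph{A ball that is never multiplied.} For every $t$, let $Y_t$ be the set of vertices at distance at most $d$ from $V_t\setminus P_t$ in $L_t$. Then $\phi_t(Y_{t+1})\subseteq Y_t$. We claim that $Y_{t+1}\subseteq\Omega_t$.

If $t$ is not critical, then $P_t$ has a vertex outside $X_t$. This vertex lies in $V_t$, and hence in $Q_t$. Its preimage in $P_{t+1}\subseteq\Omega_t$ has all its neighbors in $\Omega_t$, so all of $L_{t+1}$ lies in $\Omega_t$.

If $t$ is critical, we use induction on the distance, starting from $V_{t+1}\subseteq\Omega_t$. Let $u\in\Omega_t$ be a vertex of $L_{t+1}$ at distance less than $d$ from $V_{t+1}\setminus P_{t+1}$. Then $\phi_t(u)$ is a vertex of $L_t$ at distance less than $d\le d_t$ from $V_t\setminus P_t$. So it lies neither in $P_t$ nor in $\partial_t$. As $\phi_t(\Omega_t)\subseteq Q_t\cup N(Q_t)$, it lies in $Q_t$. Thus all neighbors of $u$ lie in $\Omega_t$, and the claim follows.

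By the claim, $\phi_t$ maps $Y_{t+1}$ injectively into $Y_t$. The sizes $|Y_t|$ are therefore eventually constant, and from then on $(Y_t)$ is a union of at most $k$ threads of single vertices. At infinitely many critical $t$ we have $d_t=d$, so $Y_t$ meets $\partial_t$. Hence one of these threads $(b_t)$ has $b_t\in\partial_t$ at infinitely many critical $t$. By~\eqref{eq:extend}, $(P_t\cup\{b_t\})$ is a recurrent thread. It is larger than $(P_t)$, a contradiction.
\end{proof}

A state without pinched edges is a member in a cactus of the original pattern. This completes the induction and proves Proposition~\ref{prop:two}.

\section{The lower bound}\label{sec:lower}

Throughout this section, $\sigma=(H,A,B,Z)$ is a hidden split and $n$ is large in terms of $k$.

\paragraph{The planted frame.} Consider the frames $\Gamma$ for which $\sigma(\Gamma)$ contains a member. There is one: two nodes joined by one edge of every type give $H$. By Observation~\ref{obs:frame}, each of them has a subframe of the same kind with at most $k$ edges. That subframe is not a forest, because $\sigma$ is hidden. So the largest girth $g$ of such a frame is an even number with $2\le g\le k$. Fix such a frame $\Gamma$ of girth $g$, with $t\le k$ edges and no isolated nodes. We call its edges \emph{colors}.

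Let $q$ be the largest prime with $4k^2q^g\le n$, and put
\[
N=q^{g-1},\qquad m=\lfloor q/t\rfloor,\qquad \eps_0=2^{-k-3}k^{-3}.
\]
By Bertrand's postulate, $n<4k^2(2q)^g$. Since $m\ge q/(2k)$, this gives $Nm>\eps_0n$.

\paragraph{The two instances.} A \emph{blow-up} of $\Gamma$ is a frame with a \emph{class} $V_u$ of $N$ nodes for each node $u$ of $\Gamma$, on the same side as $u$. For each color $e=uv$ it has an $m$-regular bipartite multigraph between $V_u$ and $V_v$, whose edges have color $e$ and the type of $e$. For every blow-up $\Lambda$, the graph $\sigma(\Lambda)$ has the same number of vertices, at most $k+2k^2N+k^2Nm\le n$. We pad it with isolated vertices to size $n$. We use two blow-ups.

\begin{itemize}
\item \emph{The frame $\Lambda_0$.} Let $D$ be a $q$-regular bipartite graph with $N$ vertices on each side and girth more than $g$. For $g=2$ take $K_{q,q}$, and otherwise use Fact~\ref{fact:girth} with $d=g-1$. Decompose $D$ into perfect matchings, and give $m$ of them to each color, with no matching used twice. Let each $V_u$ be a copy of the corresponding side of $D$. For each color $e=uv$, place its matchings between $V_u$ and $V_v$.
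\item \emph{The random frame $\Lambda_1$.} For each node $u$ of $\Gamma$, independently choose a uniformly random $m$-to-one map $\rho_u:\{1,\dots,Nm\}\to V_u$. For each color $e=uv$ and each \emph{index} $i\le Nm$, add an edge of color $e$ between $\rho_u(i)$ and $\rho_v(i)$.
\end{itemize}

\begin{lemma}[properties of the construction]\label{lem:instances}
The frame $\Lambda_0$ has girth more than $g$, and $\sigma(\Lambda_0)$ is $\calF$-free. The graph $\sigma(\Lambda_1)$ is always $\eps_0$-far from $\calF$-freeness. Both graphs are $p$-degenerate.
\end{lemma}
\begin{proof}
Distinct edges at a node of $\Lambda_0$ come from distinct edges of $D$. So a cycle of $\Lambda_0$ projects to a closed walk in $D$ that never uses an edge twice in a row, and such a walk contains a cycle. Hence $\Lambda_0$ has girth more than $g$, and $\sigma(\Lambda_0)$ is $\calF$-free by the choice of $g$. In $\Lambda_1$, the edges of each index form a copy of $\Gamma$. So $\sigma(\Lambda_1)$ contains $Nm>\eps_0n$ edge-disjoint copies of a member. Degeneracy follows from Observation~\ref{obs:frame}.
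\end{proof}

\paragraph{Cycles are rarely seen.} A \emph{colored forest} is a forest $F$ with a homomorphism to $\Gamma$, which gives classes to its nodes and colors to its edges, such that each node has at most $m$ edges of each color. An \emph{immersion} of $F$ in a blow-up is a homomorphism that preserves classes and colors and maps distinct edges at a node to distinct edges.

A uniformly random immersion can be generated from any choice of roots. Map each root to a uniform node of its class. Then extend edge by edge, each time choosing a uniform edge of the required color among those not yet used at the current step's node. The number of choices at each step does not depend on the blow-up or on earlier choices. In particular, the number of immersions is the same for all blow-ups, and a uniform immersion restricts to a uniform immersion of any path of $F$.

Put $\mu=(m-1)^{-g/2}$, and note that $1/N\le m^{-(g-1)}\le\mu$.

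\begin{lemma}\label{lem:immersion}
Let $F$ be a colored forest with $r\le N/2$ nodes, and let $b\in\{0,1\}$. A uniform immersion of $F$ in $\Lambda_b$ is injective with probability at least $1-4r^2\mu$. For $b=1$ the probability includes the choice of $\Lambda_1$.
\end{lemma}
\begin{proof}
If the immersion is not injective, then two nodes in different trees have the same image, or some path of $F$ is mapped onto a cycle. For a given pair of nodes, the first event has probability at most $1/N\le\mu$. It thus suffices to show that a given path is mapped onto a cycle with probability at most $7\mu$. Let $x_0,\dots,x_\ell$ be the images of its nodes.

In $\Lambda_0$, a cycle requires $\ell>g$. Condition on the first $\ell-g/2$ steps. The remaining steps have at least $(m-1)^{g/2}$ equally likely outcomes. At most one of them ends in $x_0$, since two would create a cycle of length at most $g$. So the probability is at most $\mu$.

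In $\Lambda_1$, let $i_1,\dots,i_\ell$ be the indices of the edges of the walk. For $x\in V_u$ put $J(x)=\rho_u^{-1}(x)$. The index $i_{s+1}$ is uniform in $J(x_s)$, or in $J(x_s)\setminus\{i_s\}$ if the color repeats. In either case it equals $i_s$ with conditional probability at most $1/m$.

If the walk is a cycle and all indices are equal, then its colors form a cycle of $\Gamma$, so $\ell\ge g$. This has probability at most $m^{-(g-1)}\le\mu$.

If the walk is a cycle and the indices are not all equal, let $s\le\ell-1$ be the last position with $i_{s+1}\ne i_s$. Then $x_0,\dots,x_s$ are distinct and $i_{s+1}=\dots=i_\ell\in J(x_0)$. Fix $s$, and reveal each set $J(x)$ only when the walk reaches $x$. Given that $x_s$ is a new node, $J(x_s)\setminus\{i_s\}$ is a uniform $(m-1)$-subset of a set of at least $(N-\ell)m-1$ unassigned indices. So $i_{s+1}\in J(x_0)\setminus\{i_s\}$ has probability at most $m/((N-\ell)m-1)\le3/N$. The index then stays unchanged until the end with probability at most $m^{-(\ell-1-s)}$. Summing over $s$ gives at most $6/N\le6\mu$.
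\end{proof}

\paragraph{Queries to a frame.} Let every node of a blow-up number its edges of each color by \emph{ports} $1,\dots,m$. A \emph{frame query} specifies a node, a color and a port. It returns the other endpoint of that edge and the port of the edge there. Let $\calD_b$ be obtained from $\Lambda_b$ by permuting the names within each class, and numbering all ports, uniformly and independently.

Frame queries simulate the general graph model on $\sigma(\Lambda)$. Name a vertex $v^f$ by $v$ and by the left node, color and left port of $f$. Name the other vertices as in Definition~\ref{def:frame}. The set of names is then the same for all blow-ups. Order the neighbors of a vertex $a^\alpha$ or $b^\beta$ by color, by port at its own node, and by vertex of $H$. Order the neighbors of a vertex of $Z$ by name, and those of a vertex $v^f$ by vertex of $H$. Now every degree is determined by the name, and every neighbor or pair query can be answered with at most one frame query.

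\begin{lemma}\label{lem:tv}
For a deterministic algorithm that makes at most $Q\le N/4$ frame queries, the distributions of its transcript under $\calD_0$ and $\calD_1$ have total variation distance at most $32Q^2\mu$.
\end{lemma}
\begin{proof}
We may assume that the algorithm never queries a port that has already appeared. The \emph{ideal oracle} answers a query with a uniform node of the appropriate class that has not yet appeared, and with a uniform port. A transcript $T$ of the ideal oracle describes a colored forest $F$ with at most $2Q$ nodes, together with their names and ports.

Let $n_u$ be the number of nodes of $F$ in class $u$, and let $d(x,e)$ be the number of edges of color $e$ at $x$. Let $\iota$ be the number of immersions of $F$, and let $\theta_b$ be the probability that a uniform immersion in $\Lambda_b$ is injective. The transcript $T$ occurs exactly when some injective immersion receives the prescribed names and ports, and these events are disjoint. Writing $(a)_j=a(a-1)\cdots(a-j+1)$, we get
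\[
\Pr_{\calD_b}[T]=\theta_b\cdot\iota\cdot\prod_u\frac1{(N)_{n_u}}\cdot\prod_{x,e}\frac1{(m)_{d(x,e)}}.
\]
We evaluate the factors after $\theta_b$ in the order of the transcript. A node that first appears in a query contributes $N/(N-r)\ge1$, where $r$ nodes of its class have appeared before. Consider a query at a node with $j$ known ports of the queried color, where $r$ nodes of the answer's class have appeared before. It contributes
\[
(m-j)\cdot\frac1{m-j}\cdot\frac1{(N-r)m}=\frac1{(N-r)m},
\]
which is the probability of its answer under the ideal oracle. By Lemma~\ref{lem:immersion},
\[
\Pr_{\calD_b}[T]\ge(1-16Q^2\mu)\Pr_{\mathrm{ideal}}[T].
\]
So both distributions are within $16Q^2\mu$ of the ideal one.
\end{proof}

\begin{lemma}[general lower bound]\label{lem:lower}
If some split is hidden, then every $\eps_0$-tester in the general graph model makes $\Omega_k(n^{1/4})$ queries.
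\end{lemma}
\begin{proof}
By Lemma~\ref{lem:instances}, the acceptance probabilities of a tester under $\calD_0$ and $\calD_1$ differ by at least $1/3$. The same holds for some fixing of its random choices. If it makes $Q$ queries, Lemma~\ref{lem:tv} gives $Q>N/4$ or $Q\ge(m-1)^{g/4}/10$. In both cases $Q=\Omega_k(q^{g/4})=\Omega_k(n^{1/4})$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Throughout this section we assume that every pattern is exposed. For each pattern, fix a smallest skeleton whose cactus contains a member, and let $s$ bound the number of nodes of these skeletons. For a given $k$ there are only finitely many families and patterns, even as $p$ varies. So $s$ and $|\calF|$ are bounded in terms of $k$. Root each skeleton, and order its nodes so that parents precede their children.

\paragraph{The basic test.} To \emph{follow} a skeleton, process its nodes $x$ in order, assigning vertices of the input to the roles in $C_x\cup N(C_x)$.
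\begin{enumerate}
\item If $x$ is the root, or the edge to its parent has label $*$, sample a uniform vertex and assign it to a fixed role in $C_x$. If the label is $i\in I$, query a random neighbor of the vertex assigned to $i$ at the parent, and assign it to a fixed neighbor of $i$ in $C_x$.
\item Go through the edges of $H$ that meet $C_x$, in a fixed order in which each edge has an endpoint in $C_x$ that is already assigned. Query a random neighbor of the vertex assigned to that endpoint. Assign the answer to the other endpoint, unless it is already assigned.
\end{enumerate}
This takes at most $k^2s$ queries, and we stop early if a queried vertex is isolated. The \emph{basic test} follows each fixed skeleton once. It also samples $k^2$ uniform vertices and one random neighbor of each. It rejects if the edges it has seen contain a member. Thus it makes $O_k(1)$ queries and never rejects an $\calF$-free graph.

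\paragraph{A good collection.} Let $G$ be $p$-degenerate and $\eps$-far from $\calF$-freeness. Put
\[
\tau=\frac1{10k^2s^2p},\qquad \gamma=\frac{\eps\,\tau^{2k^2}}{k^{k+2}|\calF|},\qquad \eta=\frac{\tau\gamma}{2p}.
\]
Let $\calK$ be a set of embeddings $\psi:V(H)\to V(G)$ of a graph $H$, and set $\psi(*)=*$. For $a\in V(H)\cup\{*\}$, let
\[
\calK(a,\psi)=\{\psi'\in\calK:\ \psi'(a)=\psi(a)\}.
\]
For $b\in V(H)$, the pair $(a,b)$ is \emph{locked} if $\psi'(b)$ is constant on every class $\calK(a,\psi)$. An embedding $\psi$ is \emph{$(a,b)$-skewed} if more than a $\tau$ fraction of $\calK(a,\psi)$ map $b$ to one vertex. It is \emph{good} if it is not skewed for any unlocked pair, and $|\calK(a,\psi)|\ge\eta\deg(\psi(a))$ for all $a\in V(H)$.

\begin{lemma}\label{lem:collection}
There are $H\in\calF$ and a set $\calK$ of at least $\gamma n$ edge-disjoint embeddings of $H$ in $G$ such that no vertex of $G$ plays two different roles, and at most $(k^2+1)\tau|\calK|$ embeddings are not good.
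\end{lemma}
\begin{proof}
Deleting the edges of a maximal collection of edge-disjoint members makes $G$ $\calF$-free. So some $H\in\calF$ has at least $\eps n/(k^2|\calF|)$ edge-disjoint embeddings. Give every vertex of $G$ an independent uniform role in $V(H)$, and keep the embeddings that respect these roles. Some outcome keeps at least a $k^{-k}$ fraction.

Now repeat the following while some unlocked pair $(a,b)$ has more than $\tau|\calK|$ skewed embeddings. In each skewed class, keep the embeddings with the most frequent image of $b$, and discard all other embeddings of $\calK$. This keeps at least a $\tau^2$ fraction and locks $(a,b)$. Locked pairs stay locked, and there are at most $k^2$ pairs with $a\ne b$. So we end with $|\calK|\ge\gamma n$, and at most $k^2\tau|\calK|$ embeddings are skewed for an unlocked pair.

Finally, at most $\sum_{u\in V(G)}\eta\deg(u)\le2\eta pn\le\tau|\calK|$ embeddings violate the degree condition.
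\end{proof}

Fix $H$ and $\calK$ as in the lemma, and suppose for now that $|\calK|\ge2$. Let $I$ be the set of $a\in V(H)$ for which some pair $(a,b)$ is unlocked. For $a\in I\cup\{*\}$, let $U_a=\{b\in I:(a,b)\text{ is locked}\}$.

For $v\in V(H)\setminus I$, the vertex $\psi(v)$ determines $\psi$. For $a\in I\cup\{*\}$, the value $\psi(a)$ does not always determine $\psi$, so $(a,v)$ is unlocked for every such $v$. Hence, for $a\in I\cup\{*\}$ and $b\in V(H)$, the pair $(a,b)$ is locked exactly when $b\in U_a$.

\begin{lemma}\label{lem:pattern}
The graph $H$, the set $I$ and the sets $U_a$ form a pattern.
\end{lemma}
\begin{proof}
The conditions on the sets $U_a$ are immediate from the definition of locked pairs. To see that $I$ is $p$-feasible, fix a degeneracy ordering of $G$. Let $a\in I$ and let $\psi$ be good. It is not skewed for an unlocked pair $(a,b)$, so $|\calK(a,\psi)|\ge1/\tau$. The embeddings are edge-disjoint, so at most $p$ embeddings of this class use an edge from $\psi(a)$ to an earlier vertex. This is at most a $p\tau$ fraction of the class. As $(k^2+1)\tau+kp\tau<1$, some embedding uses no such edge for any $a\in I$. It induces the required ordering of $H$.
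\end{proof}

\paragraph{The ideal process.} Let $S$ be the skeleton fixed for this pattern. We choose an embedding $\psi_x\in\calK$ for each node $x$, in order. At the root it is uniform in $\calK$. If $x$ has parent $y$ and the edge $xy$ has label $a$, then $\psi_x$ is uniform in $\calK(a,\psi_y)$. The outcome is \emph{successful} if all $\psi_x$ are good and, for each such $x$, each role $b\notin U_a$ and each node $x'$ before $x$, we have $\psi_x(b)\ne\psi_{x'}(b)$.

\begin{lemma}\label{lem:ideal}
The outcome is successful with probability at least $1/2$. In that case the maps $\psi_x$ together embed the cactus of $S$ in $G$.
\end{lemma}
\begin{proof}
Resampling within a class preserves the uniform distribution, so each $\psi_x$ is uniform in $\calK$. If the parent's embedding is good and $b\notin U_a$, then $\psi_x(b)$ equals any given vertex with conditional probability at most $\tau$. So the failure probability is at most $s(k^2+1)\tau+s^2k\tau\le1/2$.

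Map the vertex of role $b$ in the bag of $x$ to $\psi_x(b)$. This is well defined, because an edge with label $a$ identifies only roles $b$ for which $(a,b)$ is locked. It preserves edges. Vertices with different roles have different images by Lemma~\ref{lem:collection}. In a successful outcome, a vertex that first occurs in the bag of $x$ also has a different image from all earlier vertices of its role.
\end{proof}

\begin{lemma}[general upper bound]\label{lem:upper}
If every pattern is exposed, then the basic test rejects $G$ with probability at least $\min\{\gamma^{2k^2},\eta^{k^2s}/2\}$.
\end{lemma}
\begin{proof}
If $|\calK|=1$, then $n\le1/\gamma$. The $k^2$ sampled edges then cover a fixed copy of $H$ with probability at least $n^{-2k^2}\ge\gamma^{2k^2}$.

Otherwise fix a successful outcome $(\psi_x)$. We bound the probability that, while the test follows $S$, every answer is the vertex prescribed by this outcome. A vertex sample is correct with probability $1/n\ge\eta/|\calK|$. For a node $x$ with parent $y$ and label $a\in I$, the first query is correct with probability
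\[
\frac1{\deg(\psi_y(a))}\ge\frac{\eta}{|\calK(a,\psi_y)|}.
\]
In both cases this is at least $\eta$ times the conditional probability of $\psi_x$ in the ideal process. Every other query is made at a vertex $\psi_x(v)$ with $v\notin I$. There $|\calK(v,\psi_x)|=1$, so the degree is at most $1/\eta$, and the answer is correct with probability at least $\eta$.

Hence all answers are correct with probability at least $\eta^{k^2s}$ times the probability of the outcome. The first answer at $x$ determines $\psi_x$, so these events are disjoint for different outcomes. In each of them the test sees all edges of a copy of the cactus, and rejects. The claim follows from Lemma~\ref{lem:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If every split is exposed, then every pattern is exposed by Proposition~\ref{prop:two}. By Lemma~\ref{lem:upper}, the basic test rejects an $\eps$-far graph with probability at least $(\eps/2p)^{O_k(1)}$. Repeating it $(2p/\eps)^{O_k(1)}$ times gives~(a). Part~(b) is Lemma~\ref{lem:lower}.
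\end{proof}

\section{Further Discussion}\label{sec:further}

By Observation~\ref{obs:frame}, the criterion of Theorem~\ref{thm:main} is a finite check. For connected families and $p\ge k-1$ it is equivalent to the condition of~\cite{LLNR26}, since both describe the same testable families. We list some consequences and two questions.

\begin{enumerate}
\item For $2$-connected graphs, on at least three vertices, the criterion is explicit. The case of a single graph, large $p$ and one-sided random neighbor testers is in~\cite{LLNR26}.

\begin{corollary}
Suppose that all graphs in $\calF$ are $2$-connected and that none is a subgraph of another. Then case~(b) of Theorem~\ref{thm:main} holds if and only if some $H\in\calF$ has a $p$-feasible set $I$ for which $H-I$ is disconnected.
\end{corollary}
\begin{proof}
If there is no such set, every split has a single type, and a frame with one edge gives $H$. If there is one, consider the pattern with $U_*=\emptyset$ and $U_i=\{i\}$. Adjacent bags share at most one vertex, so every $2$-connected subgraph of a cactus lies in one bag. A bag is a proper subgraph of $H$ and contains no member. So the pattern is not exposed, and some split is hidden by Proposition~\ref{prop:two}.
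\end{proof}

In particular, for all $\ell\ge4$ and $p\ge2$, testing $C_\ell$-freeness with two-sided error takes $\Omega(n^{1/4})$ queries.

\item The answer depends on $p$, even when the forbidden graph is $p$-degenerate. Let $H$ be $K_4$ with one edge $uv$ subdivided once. It is $2$-degenerate. Its only independent separating set is $\{u,v\}$, which is $p$-feasible exactly when $p\ge3$. So $H$-freeness is testable on $2$-degenerate graphs, and takes $\Omega(n^{1/4})$ queries on $3$-degenerate graphs.

\item A disconnected graph can be testable although one of its components is not. Let $H$ be the disjoint union of $C_4$ and $K_5$. In any split, at most one vertex of the $K_5$ lies in $I$, and its other vertices lie in one type. A frame with two disjoint edges of this type gives two copies of $K_5$ that share at most one vertex. They contain $H$, so every split is exposed.

\item Theorem~\ref{thm:main} gives the best exponent that is valid for all non-testable families, but it does not determine the exponent of each one. For one-sided testing of $C_6$-freeness, the bounds of~\cite{ELR24} are $\Omega(n^{1/3})$ and $\widetilde O(n^{1/2})$. Which exponents above $1/4$ occur? Also, Lemma~\ref{lem:termination} and the choice of $g$ both use that $\calF$ is finite. Which infinite families are testable?
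\end{enumerate}

\end{document}
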